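\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{booktabs}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}

\begin{document}

\begin{center}
  {\Large\bfseries Legendre Families of Every Length}
\end{center}
\begin{center}
  Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
  \textbf{Abstract.} A Legendre family of size $r$ consists of $r$ sequences
  whose periodic autocorrelations sum to $-r$ at every nonzero shift. Families
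  of size $2$ are conjectured to exist at every length, but are known only for
  a set of lengths of density zero. We construct an explicit binary Legendre
  family of every length $N$ having size less than $4(\log_2 2N)^2$. We then
  show, for large $N$ and $r \geq (\log N)^{1+\varepsilon}$, that there is a
  quaternary Legendre family whenever $r$ is even and a binary one whenever
  $r$ is divisible by~$4$. For even $N$ these divisibility conditions are
  necessary.

  \medskip
  \textbf{Keywords.} Legendre pairs; quaternary Legendre pairs; complementary
  sequences; cyclic difference families.
\end{quote}

\section{Introduction}\label{sec:intro}

Two sequences of length $N$ form a Legendre pair if their periodic
autocorrelations sum to $-2$ at every nonzero shift. Binary Legendre pairs go
back to Szekeres~\cite{Szekeres}. They have odd length, they give Hadamard
matrices of order $2N+2$ \cite{FGS}, and they are conjectured to exist at every
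odd length \cite[prob.~1]{EKLO}. Kotsireas and Winterhof extended the notion to
the alphabet of fourth roots of unity, where even lengths become possible.

\begin{conjecture}[Kotsireas and Winterhof \cite{KW}]\label{conj:KW}
  Every even positive integer is the length of a quaternary Legendre pair.
\end{conjecture}

Jedwab and Pender \cite{JP} proved this for the lengths $(q-1)/2$, where
$q \equiv 1 \pmod 4$ is a prime power, and for the lengths $2p$, where $p$ is
an odd prime and $2p-1$ is a prime power. Computer searches
\cite{KW,KKW,Lebedev,Verma} leave $70$ as the first open length. The known
infinite families, binary or quaternary, all come from finite fields, and their
lengths form a set of density zero (see \cite{KLW} for a list).

We ask how many sequences are needed in order to reach every length. Call a
list of $r$ quaternary sequences of length $N$ a \emph{Legendre family} of
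\emph{size} $r$ if their periodic autocorrelations sum to $-r$ at every nonzero
shift. Legendre pairs are the case $r=2$, and the Legendre quadruples
underlying the recently found Hadamard matrices of orders $668$ and $716$
\cite{EKLO} are the binary case $r=4$. Our main results are as follows.

\begin{theorem}\label{thm:main1}
  For every $N \geq 2$ there are $r < 4(\log_2 2N)^2$ binary sequences of
  length $N$ whose aperiodic autocorrelations sum to $-r/2$ at each of the
  shifts $1, 2, \dots, N-1$. These sequences form a binary Legendre family.
\end{theorem}

\begin{theorem}\label{thm:main2}
  Let $\varepsilon > 0$, let $N$ be sufficiently large in terms of
  $\varepsilon$, and let $r \geq (\log N)^{1+\varepsilon}$.
  \begin{enumerate}[(i)]
  \item If $r$ is even, then there is a quaternary Legendre family of length
    $N$ and size~$r$.
  \item If $r$ is divisible by $4$, then there is a binary Legendre family of
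    length $N$ and size~$r$.
  \end{enumerate}
  When $N$ is even, the converses of (i) and (ii) also hold.
\end{theorem}

\begin{corollary}\label{cor:df}
  Let $\varepsilon>0$. For every sufficiently large odd $v$ and every multiple
  $r$ of $4$ with $r \geq (\log v)^{1+\varepsilon}$, there is a cyclic
  $\big(v,\,(v-1)/2,\,r(v-3)/4\big)$ difference family having $r$ base blocks.
\end{corollary}

\noindent Thus, for large lengths, Conjecture~\ref{conj:KW} becomes true when
the two sequences are replaced by any even number of sequences exceeding
$(\log N)^{1+\varepsilon}$. The conjecture itself remains open, and we obtain
no new orders of Hadamard matrices. A counting heuristic, given in
Section~\ref{sec:open}, suggests that $\log N$ is the natural limit for a
result that holds at every length.

To our knowledge, no bound of size $o(N)$ was previously available for all
lengths. (The rows of the core of a normalized Hadamard matrix of order $N+1$,
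when there is one, form a Legendre family of size $N$.) The corresponding
problem with autocorrelation sum $0$ is classical: Golay pairs and the binary
expansion of $N$ give $O(\log N)$ sequences, and such sets of sequences lie
behind asymptotic existence theorems for Hadamard matrices
\cite{Craigen,DuJiang}. The sum $-r$ is extremal, being the smallest constant
value possible when $r<N-1$, and it cannot be reached by concatenating Golay
sequences. We obtain it as the cross-correlation of sparse sequences whose
supports factorize an interval.

Section~\ref{sec:background} fixes notation. Theorems~\ref{thm:main1}
and~\ref{thm:main2} are proved in Sections~\ref{sec:first}
and~\ref{sec:second}, and Section~\ref{sec:open} describes what is left open.

\section{Background}\label{sec:background}

\subsection*{Sequences and their Correlations}

A sequence $a=(a_0,\dots,a_{N-1})$ is \emph{binary}, \emph{ternary} or
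\emph{quaternary} according as its entries lie in $\{\pm1\}$, $\{0,\pm1\}$ or
$\{\pm1,\pm i\}$. Its \emph{aperiodic} and \emph{periodic autocorrelations} are
\[
  C_a(u)=\sum_{k=0}^{N-1-u} a_k\overline{a_{k+u}}
  \qquad\text{and}\qquad
  R_a(u)=\sum_{k=0}^{N-1} a_k\overline{a_{(k+u) \bmod N}},
\]
with $C_a(u)=0$ for $u \geq N$. They are related by
\begin{equation}\label{eq:RC}
  R_a(u)=C_a(u)+\overline{C_a(N-u)} \qquad\text{for $0<u<N$.}
\end{equation}
For a list $P$ of sequences, $C_P$ and $R_P$ denote the sums of $C_a$ and $R_a$
over $a \in P$. Since
\begin{equation}\label{eq:sums}
  \sum_{u=0}^{N-1}R_P(u)=\sum_{a \in P}\Big|\sum_k a_k\Big|^2 \geq 0,
\end{equation}
a list of $r<N-1$ quaternary sequences cannot have $R_P$ equal to a constant
less than $-r$ at all nonzero shifts.

We identify $a$ with the polynomial $\sum_k a_kz^k$. For a Laurent polynomial
$f=\sum_k f_kz^k$, write $f^*=\sum_k\overline{f_k}z^{-k}$ and $|f|^2=ff^*$. The
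\emph{support} of $f$ is $\{k : f_k \neq 0\}$. For $u \geq 0$, the coefficient
of $z^{-u}$ in $|a|^2$ is $C_a(u)$. Note that $|z^kf|^2=|f^*|^2=|f|^2$. We
write $[n]=\{0,1,\dots,n-1\}$.

\begin{observation}\label{ob:basic}
  \begin{enumerate}[(i)]
  \item A Legendre family of even length has even size, and has size divisible
    by $4$ if it is binary.
  \item A quaternary Legendre family of size $r$ gives a binary Legendre family
    of size $2r$ and the same length.
  \end{enumerate}
\end{observation}

\begin{proof}
  (i) If $a$ is quaternary of even length $N$, then $R_a(N/2)$ is an even
  integer by \eqref{eq:RC}. If $a$ is binary then $R_a(u)\equiv N \pmod 4$, so
  a binary family of size $r$ has $r(N+1)\equiv 0 \pmod 4$.

  (ii) Apply the Gray map, as in \cite{JP}. The sequences
  $w=\operatorname{Re}a+\operatorname{Im}a$ and
  $x=\operatorname{Re}a-\operatorname{Im}a$ are binary, and
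  $R_w+R_x=2\operatorname{Re}R_a$.
\end{proof}

\subsection*{Tilings}

A \emph{tiling} of length $N$ and size $s$ is a list of $s$ ternary sequences,
its \emph{pieces}, whose supports partition~$[N]$. The following conversion is
the one familiar from $T$-sequences \cite{CooperWallis,Turyn}.

\begin{proposition}\label{prop:expand}
  Let $P=(p_1,\dots,p_s)$ be a tiling, and let $H$ be an $h\times s$ matrix
  over $\{\pm1,\pm i\}$ having orthogonal columns. Then the list $A$ of the $h$
  sequences $\sum_j H_{tj}p_j$ is quaternary, and satisfies $C_A=hC_P$ and
  $R_A=hR_P$. If $H$ is real then $A$ is binary.
\end{proposition}

\begin{proof}
  At each position exactly one piece is nonzero, and
  \[
    \sum_t\Big|\sum_jH_{tj}p_j\Big|^2
    =\sum_{j,k}\Big(\sum_tH_{tj}\overline{H_{tk}}\Big)p_jp_k^*
    =h\sum_j|p_j|^2. \qedhere
  \]
\end{proof}

\noindent We call $A$ an \emph{$h$-fold expansion} of $P$.

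If $P$ and $Q$ are tilings and $P$ has length $L$, the \emph{concatenation}
$(P;Q)$ consists of the pieces of $P$ together with the pieces of $Q$
multiplied by $z^L$. Then $C_{(P;Q)}=C_P+C_Q$. A tiling $P$ of length $n$ is
\emph{complementary} if $\sum_{p\in P}|p|^2=n$. Let $\sigma(n)$ be the least
size of a complementary tiling of length $n$, so that $\sigma(0)=0$ and
$\sigma(1)=1$. Concatenation shows that
\begin{equation}\label{eq:subadd}
  \sigma(m+n)\leq\sigma(m)+\sigma(n).
\end{equation}
A \emph{Golay pair} of length $g$ is a pair of binary sequences with
$|a|^2+|b|^2=2g$. Such pairs exist for all $g=2^\alpha10^\beta$ with
$\alpha,\beta \geq 0$ \cite{Golay,Turyn}, and the pieces $a$ and $z^gb$ give
\begin{equation}\label{eq:golay}
  \sigma(2^{\alpha+1}10^\beta)\leq 2.
\end{equation}
In particular, $\sigma(n)$ is at most twice the number of binary digits of~$n$.

\subsection*{Matrices with Orthogonal Columns}

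When $h \geq s$ is a power of $2$, we may take $H$ in
Proposition~\ref{prop:expand} to consist of $s$ columns of a Sylvester matrix.
For other values of $h$ we stack Paley matrices, as in \cite{dLG}.

\begin{proposition}\label{prop:columns}
  There is a constant $h_0$ such that, for every even $h \geq \max(4s,h_0)$,
  there is an $h \times s$ matrix over $\{\pm1,\pm i\}$ having orthogonal
  columns.
\end{proposition}

\begin{proof}
  Every large odd integer $n$ is the sum of three primes, each equal to
  $(1/3+o(1))n$ \cite{Haselgrove}. Hence $h=(q_1+1)+(q_2+1)+(q_3+1)$ for odd
  primes $q_t\geq h/4 \geq s$. For each odd prime $q$ there is a quaternary
  Hadamard matrix of order $q+1$: if $D$ is the Paley conference matrix
  \cite{Paley}, take $D+I$ when $q\equiv3\pmod 4$ and $D+iI$ when
  $q\equiv1\pmod 4$. Stack the first $s$ columns of the three matrices.
\end{proof}

\section{The First Construction}\label{sec:first}

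For $L \geq 2$, put $S=\lfloor (L-1)/2\rfloor$, let $d$ be the sum of the base
$4$ digits of $S$, and define
\begin{equation}\label{eq:tau}
  \tau(L)=2+d+2\sum_{j\geq1}\sigma\big(\lfloor S/4^j\rfloor\big).
\end{equation}
Both theorems rest on the next result.

\begin{proposition}\label{prop:tilings}
  For every $L\geq2$ there are tilings $P$ and $Q$ of length $L$, each of size
  at most $\tau(L)$, such that
  \begin{equation}\label{eq:PQ}
    C_P(u)+C_Q(u)=-1 \qquad\text{for $0<u<L$.}
  \end{equation}
  Moreover, $z^{L-1}$ is a piece of $P$, and $z^S$ is a piece of $P$ or
  of~$Q$.
\end{proposition}

\noindent We refer to these two monomials as the \emph{marked} pieces.

\subsection*{Proof of Proposition~\ref{prop:tilings}}

\emph{Step 1: two families of polynomials.} Let $B_k$ be the set of integers in
$[4^k]$ whose base $4$ digits are all $0$ or $1$. Every element of $[4^k]$ is
uniquely of the form $b+2b'$ with $b,b'\in B_k$ (the Moser--de Bruijn
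decomposition \cite{deBruijn}). Define $v_0=1$ and
\[
  v_k=(1+z^{4^{k-1}})\,v_{k-1}, \qquad w_k=(1-z^{4^{k-1}})\,v_{k-1}
  \qquad\text{for $k\geq1$.}
\]
Both $v_k$ and $w_k$ are ternary with support $B_k$, and
\begin{equation}\label{eq:factor}
  v_k(z)\,v_k(z^2)=J_k, \qquad\text{where } J_k=1+z+\dots+z^{4^k-1}.
\end{equation}
Since $|v_k|^2+|w_k|^2=4|v_{k-1}|^2$, induction on $k$ gives
\begin{equation}\label{eq:telescope}
  |v_k|^2+\sum_{j=1}^k4^{k-j}|w_j|^2=4^k.
\end{equation}

Let $\{c,c'\}=\{1,2\}$, and write $x \in [4^k]$ as $cb+c'b'$ with
$b,b'\in B_k$. If $b'=0$ then $x \in cB_k$. Otherwise, the least power of $4$
occurring in $b'$ is $4^{j-1}$ exactly when $x \bmod 4^j$ lies in
$cB_j+c'4^{j-1}$. Therefore
\begin{equation}\label{eq:partition}
  [4^k] \text{ is partitioned by } cB_k \text{ and the sets }
  cB_j+c'4^{j-1}+4^j[4^{k-j}] \quad (1\leq j\leq k).
\end{equation}

\medskip\noindent
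\emph{Step 2: four complementary tilings of length $S$.} Use the base $4$
expansion to write
\[
  S=4^{k_1}+\dots+4^{k_d}, \qquad k_1\geq\dots\geq k_d,
\]
where no exponent occurs more than three times. Put
$T_t=4^{k_1}+\dots+4^{k_{t-1}}$, which is a multiple of $4^{k_t}$. The
\emph{blocks} $T_t+[4^{k_t}]$ partition $[S]$. Put
$\mu_j=\lfloor S/4^j\rfloor$. The terms having $k_t<j$ sum to less than $4^j$,
so
\begin{equation}\label{eq:mu}
  \mu_j=\sum_{t\,:\,k_t\geq j}4^{k_t-j},
\end{equation}
and the union of the blocks having $k_t\geq j$ is $[4^j\mu_j]$. For each
$j \geq 1$ choose a complementary tiling $G_j$ of length $\mu_j$ and size
$\sigma(\mu_j)$.

For a real polynomial $f$ of degree less than $4^k$, let $\rho^0_kf=f$, and let
$\rho^1_kf=z^{4^k-1}f^*$ be its reversal. For $e\in\{0,1\}$ and
$c\in\{1,2\}$, let $F^{e,c}$ be the list of the ternary sequences
\begin{align*}
  V^{e,c}_t&=z^{T_t}\,\rho^e_{k_t}\big(v_{k_t}(z^c)\big)
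    &&\text{for $1\leq t\leq d$,}\\
  W^{e,c}_{j,g}&=g(z^{4^j})\,\rho^e_j\big(z^{c'4^{j-1}}w_j(z^c)\big)
    &&\text{for $j\geq1$ and $g\in G_j$.}
\end{align*}

We claim that $F^{e,c}$ is a tiling of length $S$. For $e=0$, the support of
$V^{0,c}_t$ is $T_t+cB_{k_t}$, and for fixed $j$ the supports of the
$W^{0,c}_{j,g}$ partition $cB_j+c'4^{j-1}+4^j[\mu_j]$. The claim follows by
applying \eqref{eq:partition} to each block. For $e=1$, reverse each block in
this partition. Reversing block $t$ takes the residue $x$ modulo $4^j$ to
$4^j-1-x$ for every $j\leq k_t$. It therefore produces the supports of the
$V^{1,c}_t$ and, for each $j$, the union of the supports of the
$W^{1,c}_{j,g}$.

Each $F^{e,c}$ is complementary, because \eqref{eq:mu} and
\eqref{eq:telescope} give
\begin{equation}\label{eq:Fcomp}
  \sum_{f\in F^{e,c}}|f|^2
  =\sum_t|v_{k_t}(z^c)|^2+\sum_j\mu_j|w_j(z^c)|^2
  =\sum_t4^{k_t}=S.
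\end{equation}
Furthermore, \eqref{eq:factor} and the relation $J_k^*=z^{1-4^k}J_k$ give
\begin{equation}\label{eq:VV}
  V^{e,1}_t\,V^{e,2}_t=z^{2T_t+e(4^{k_t}-1)}J_{k_t}.
\end{equation}

\medskip\noindent
\emph{Step 3: joining pieces.} For $e\in\{0,1\}$, place the reversal of
$F^{e,1}$ to the left of $F^{e,2}$, leave a gap of $e$ positions between them,
and join corresponding $V$ pieces with opposite signs. That is, let $E_e$
consist of all the pieces
\[
  z^{S-1}\big(V^{e,1}_t\big)^*-z^{S+e}\,V^{e,2}_t, \qquad
  z^{S-1}\big(W^{e,1}_{j,g}\big)^*, \qquad
  z^{S+e}\,W^{e,2}_{j,g},
\]
together with $z^S$ if $e=1$. This is a tiling of length $2S+e$ and size
$\tau(L)-2+e$. By \eqref{eq:Fcomp} and \eqref{eq:VV},
\[
  \sum_{p\in E_e}|p|^2=2S+e-X_e-X_e^*,
\]
where
\[
  X_e=\sum_tz^{1+e}\,V^{e,1}_tV^{e,2}_t=\sum_tz^{2T_t+1+e4^{k_t}}J_{k_t}.
\]
The terms of $X_0$ and $X_1$ with index $t$ together contain each exponent from
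$2T_t+1$ to $2T_t+2\cdot4^{k_t}=2T_{t+1}$ exactly once. Hence
$X_0+X_1=z+z^2+\dots+z^{2S}$, and so
\[
  C_{E_0}(u)+C_{E_1}(u)=
  \begin{cases}
    -1&\text{for $1\leq u\leq 2S$,}\\
    0&\text{for $u>2S$.}
  \end{cases}
\]

If $L=2S+1$, let $P$ be $E_0$ with the extra piece $z^{L-1}$, and let $Q=E_1$.
If $L=2S+2$, let $P$ be $E_1$ with the extra piece $z^{L-1}$, and let $Q$
consist of the pieces of $E_0$ multiplied by $z$ together with $1-z^{L-1}$.
This last piece supplies the value $-1$ at the shift $L-1$. In both cases $P$
and $Q$ have the required properties, which proves
Proposition~\ref{prop:tilings}.

\begin{remark*}
  The joined pieces are modelled on the term $I\otimes J-J\otimes I$ in
  Belevitch's product of conference matrices \cite{Belevitch}, where two
  complementary subgroups have constant cross-correlation. Here the sets $B_k$
  and $2B_k$ take the place of the subgroups, and the pieces $W$ cancel their
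  autocorrelations.
\end{remark*}

\subsection*{Proof of Theorem~\ref{thm:main1}}

Take $L=N$. We first check that $\tau(N)\leq(\log_22N)^2$. This is clear for
$N=2$, so let $N\geq3$ and $K=\lfloor\log_4S\rfloor$. Then $d\leq3(K+1)$. For
$1 \leq j \leq K$ the integer $\lfloor S/4^j\rfloor$ has at most $2(K-j+1)$
binary digits, so
\[
  \tau(N)\leq2+3(K+1)+2\sum_{j=1}^K4(K-j+1)=4K^2+7K+5.
\]
If $K=0$, this equals $5<(\log_26)^2$. If $K\geq1$, it is at most $(2K+2)^2$,
and $2K+2<\log_22N$ because $4^K<N/2$.

Let $h$ be the least power of $2$ that is at least $\tau(N)$. Take binary
$h$-fold expansions of the tilings $P$ and $Q$ of
Proposition~\ref{prop:tilings}. This gives $r=2h<4(\log_22N)^2$ binary
sequences whose aperiodic autocorrelations sum to $-h=-r/2$ for $0<u<N$. By
\eqref{eq:RC} their periodic autocorrelations sum to $-r$. This proves
Theorem~\ref{thm:main1}.

\begin{example}\label{ex:nine}
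  Let $L=9$, so that $S=4$ and there is a single block. The construction gives
  \begin{align*}
    P&=(z^2+z^3-z^4-z^6,\;\; -1+z,\;\; z^5-z^7,\;\; z^8),\\
    Q&=(1+z-z^6-z^8,\;\; z^2-z^3,\;\; -z^5+z^7,\;\; z^4).
  \end{align*}
  At the shifts $1,\dots,8$ we have $C_P=(-1,-1,-1,-1,0,0,0,0)$ and
  $C_Q=(0,0,0,0,-1,-1,-1,-1)$. Table~\ref{table:nine} shows $4$-fold
  expansions of $P$ and $Q$.
\end{example}

\begin{table}[ht]
  \centering
  \caption{A binary Legendre family of length $9$ and size $8$}
  \label{table:nine}
  \medskip
  \begin{tabular}{cc}
    \toprule
    From $P$ & From $Q$\\
    \midrule
    $(-,+,+,+,-,+,-,-,+)$ & $(+,+,+,-,+,-,-,+,-)$\\
    $(+,-,+,+,-,+,-,-,-)$ & $(+,+,-,+,-,-,-,+,-)$\\
    $(-,+,+,+,-,-,-,+,-)$ & $(+,+,+,-,-,+,-,-,-)$\\
    $(+,-,+,+,-,-,-,+,+)$ & $(+,+,-,+,+,+,-,-,-)$\\
    \bottomrule
  \end{tabular}
\end{table}

\section{The Second Construction}\label{sec:second}

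\subsection*{Overview of Proof of Theorem~\ref{thm:main2}}

Two things remain to be done. We must reach every even size, and we must reduce
the bound on $\tau(N)$ from $(\log N)^2$ to $(\log N)^{1+o(1)}$.

\begin{proposition}\label{prop:sizes}
  There is a constant $c_0$ with the following property. For every $N\geq3$
  and every even $r\geq c_0\big(\tau(N)+\tau(\lceil N/2\rceil)\big)$, there is
  a quaternary Legendre family of length $N$ and size~$r$.
\end{proposition}

\begin{proposition}\label{prop:sigma}
  As $N\to\infty$, we have $\max_{n\leq N}\sigma(n)=(\log N)^{o(1)}$.
\end{proposition}

Assume these two propositions. In \eqref{eq:tau} we have $d=O(\log L)$, and the
sum has $O(\log L)$ nonzero terms. Therefore
$\tau(N)+\tau(\lceil N/2\rceil)\leq(\log N)^{1+o(1)}$ by
Proposition~\ref{prop:sigma}, and Proposition~\ref{prop:sizes} gives
Theorem~\ref{thm:main2}(i). Part (ii) follows by applying
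Observation~\ref{ob:basic}(ii) to a quaternary family of size $r/2$, which
exists by part (i) with $\varepsilon/2$ in place of $\varepsilon$. The
converses are Observation~\ref{ob:basic}(i).

For Corollary~\ref{cor:df}, take a binary Legendre family of odd length $v$ and
size $r$. By \eqref{eq:sums}, the squares of the $r$ sequence sums add to $r$.
Each sum is odd, and so equals $\pm1$. After negating some sequences, each has
exactly $(v-1)/2$ entries $-1$, and we take their positions as the base blocks.
If $u \neq 0$ occurs $\lambda$ times as a difference within these blocks, then
$-r=rv-4\big(r(v-1)/2-\lambda\big)$, and so $\lambda=r(v-3)/4$.

\subsection*{Proof of Proposition~\ref{prop:sizes}}

Put $L=\lceil N/2\rceil$ and $s=\tau(N)+2\tau(L)$. Every tiling below has size
at most $s$. Let $h$ be the least even integer that is at least
$\max(4s,h_0)$. By Propositions~\ref{prop:expand} and~\ref{prop:columns}, each
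of these tilings has an $h'$-fold expansion for every even $h'\geq h$. It is
enough to construct a family of each even size $r\geq8h$. Let $P$ and $Q$ be
the tilings of length $L$ from Proposition~\ref{prop:tilings}, and let $P^-$ be
the tiling of length $L-1$ obtained by deleting the piece $z^{L-1}$ from~$P$.

Suppose first that $N=2L-1$. The tiling $(P^-;Q)$ has length $N$, and its
aperiodic autocorrelation is $-1$ for $0<u<L$ and $0$ for $u\geq L$. Exactly
one of $u$ and $N-u$ is less than $L$, so its periodic autocorrelation is $-1$
at every nonzero shift. An $r$-fold expansion is the required family.

Now suppose that $N=2L$. Applying Proposition~\ref{prop:tilings} at length $N$
and taking $h'$-fold expansions of both tilings gives a Legendre family of size
$2h'$. This supplies every multiple of $4$ that is at least $2h$. The union of
two Legendre families is a Legendre family, and $6h-2\equiv2\pmod4$, so it
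remains only to construct a family of size $6h-2$.

We use three further tilings of length $N$. Each marked piece $z^k$ gives rise
to two pieces $z^k$ and $z^{k+L}$ in $(P;P)$ or in $(Q;Q)$. Replace these by
the single piece $z^k-z^{k+L}$, and call the resulting tilings $(P;P)'$ and
$(Q;Q)'$. Each of the two replacements changes the periodic autocorrelation by
$-2$ at the shift $L$, and does not change it elsewhere. Next, let $M$ consist
of
\[
  1-z^L, \qquad\text{and}\qquad zp \;\text{ and }\; z^{N-1}p^*
  \quad\text{for $p\in P^-$.}
\]
Then $R_M(L)=-2$, and $R_M(u)=R_{(P;P)}(u)$ for $u\notin\{0,L\}$. By
\eqref{eq:RC} and \eqref{eq:PQ}, the following expansions have the periodic
autocorrelation sums shown.
\begin{center}
  \begin{tabular}{lccc}
    \toprule
    Expansions & Sequences & $u\notin\{0,L\}$ & $u=L$\\
    \midrule
    $h$-fold, of $M$ and of $(Q;Q)$ & $2h$ & $-2h$ & $-2h$\\
    $h$-fold, of $(P;P)'$ and of $(Q;Q)'$ & $2h$ & $-2h$ & $-4h$\\
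    $(2h-2)$-fold, of $(P;Q)$ & $2h-2$ & $-(2h-2)$ & $0$\\
    \midrule
    Total & $6h-2$ & $-(6h-2)$ & $-6h$\\
    \bottomrule
  \end{tabular}
\end{center}

The total is too small by $2$ at the shift $L$, and we correct it by altering a
single entry. Multiplying columns by fourth roots of unity preserves their
orthogonality, so we may prescribe the first row of the matrix used to expand
$M$. Give $1-z^L$ and each $zp$ the coefficient $1$, and give each
$z^{N-1}p^*$ the coefficient $i$. The resulting sequence $a$ satisfies
\[
  a_0=1, \qquad a_L=-1, \qquad
  a_k=\pm1 \;\text{ and }\; a_{N-k}=ia_k \quad\text{for $0<k<L$.}
\]
Change $a_0$ from $1$ to $i$. For $u \neq 0$ this increases $R_a(u)$ by
\[
  (i-1)\overline{a_u}+(-i-1)a_{N-u}.
\]
For $0<u<L$ the increase is $(i-1)a_u+(1-i)a_u=0$. It is then also $0$ for
$L<u<N$, because $R_a(N-u)=\overline{R_a(u)}$. For $u=L$ it is $2$. The $6h-2$
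sequences now form a Legendre family, which proves
Proposition~\ref{prop:sizes}.

\begin{remark*}
  Placing the entry $i$ at the centre of symmetry of a sequence is the device
  used by Jedwab and Pender in their first construction \cite[sec.~3]{JP}.
\end{remark*}

\subsection*{Proof of Proposition~\ref{prop:sigma}}

Call a positive integer \emph{$y$-smooth} if it has no prime factor greater
than $y$. We use the case of squares in the solution to Waring's problem in
smooth numbers.

\begin{result}[Drappeau and Shao \cite{DrappeauShao}]\label{res:DS}
  There are constants $s_0$ and $c_1$ such that every sufficiently large
  integer $n$ is a sum of $s_0$ squares of $(\log n)^{c_1}$-smooth integers.
\end{result}

\noindent
\emph{Step 1: $\sigma(m)=o(\log m)$.} Fix $\delta\in(0,1)$. Since $\log_210$ is
irrational, for every sufficiently large $m$ there is an integer
$2^{\alpha+1}10^\beta$ between $(1-\delta)m$ and $m$. Subtracting such integers
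repeatedly, and using \eqref{eq:subadd} and \eqref{eq:golay}, we obtain
\[
  \sigma(m)\leq\frac{2\log m}{\log(1/\delta)}+O_\delta(1).
\]
The claim follows because $\delta$ is arbitrary.

\medskip\noindent
\emph{Step 2: a product construction.} Call a list of binary sequences of a
common length a \emph{complementary set} if the sum of $|a|^2$ over the list is
constant. Let $\kappa=2^\nu$. Suppose $(f_j)_{j\in[\kappa]}$ is a complementary
set of length $m$, and $(a_x)_{x\in\mathbb{F}_2^\kappa}$ is a complementary set
of length $n$. We construct a complementary set of length $\kappa mn$ that
again has $2^\kappa$ sequences.

Let $\mathbf{e}_j$ be the standard basis vectors of $\mathbb{F}_2^\kappa$. Let
$\gamma_j$ be the matrix indexed by $\mathbb{F}_2^\kappa$ whose
$(x,x+\mathbf{e}_j)$ entry is $(-1)^{x_0+\dots+x_{j-1}}$ when $x_j=0$, and
whose other entries are $0$. These are the Jordan--Wigner matrices, and they
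satisfy
\[
  \gamma_j\gamma_k+\gamma_k\gamma_j=0, \qquad
  \gamma_j\gamma_k^T+\gamma_k^T\gamma_j=\delta_{jk}I.
\]
Put
\[
  Y=\sum_j\big(f_j\gamma_j+z^{m-1}f_j^*\gamma_j^T\big),
\]
and let $Y^*$ be obtained by transposing $Y$ and applying $*$ to each entry.
Then $Y^2=z^{m-1}\kappa mI$ and $Y^*=z^{1-m}Y$, so $Y^*Y=\kappa mI$. The
nonzero entries in row $x$ of $Y$ lie in the $\kappa$ columns
$x+\mathbf{e}_j$, and each is a binary sequence of length~$m$.

Let $\varphi(x)\in[\kappa]$ be the bitwise sum modulo $2$ of those $j$ for
which $x_j=1$. For fixed $x$, the values $\varphi(x+\mathbf{e}_j)$ run through
$[\kappa]$. Therefore
\[
  b_x=\sum_{x'}Y_{x,x'}\,z^{m\varphi(x')}\,a_{x'}(z^{\kappa m})
\]
is a binary sequence of length $\kappa mn$. Since $Y^*Y=\kappa mI$, the sum
$\sum_x|b_x|^2=\kappa m\sum_x|a_x(z^{\kappa m})|^2$ is constant, as required.

The length $n$ can also be doubled, by pairing the sequences and replacing each
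pair $a,a'$ by $a+z^na'$ and $a-z^na'$.

\medskip\noindent
\emph{Step 3: smooth lengths.} Let $N$ be large and put $y=(\log N)^{c_1}$. Let
$\kappa=2^\nu$ be the least power of $2$ that is at least
$\max_{m\leq y}\sigma(m)$. By Step~1 we have $\kappa=o(\log\log N)$, and so
\begin{equation}\label{eq:kappa}
  2^\kappa=(\log N)^{o(1)}.
\end{equation}
By Proposition~\ref{prop:expand}, there is a complementary set of $\kappa$
sequences of every length at most~$y$.

Let $m$ be a product of at most $\ell$ primes, each at most $y$, and let
$w\geq\kappa+\nu\ell$. Start with $2^\kappa$ binary sequences of length $1$,
apply Step~2 once for each prime factor of $m$, and then double as often as
needed. This gives a complementary set of $2^\kappa$ sequences of length
$2^{w-\kappa}m$. Placed end to end, these are the pieces of a complementary
tiling, so
\begin{equation}\label{eq:smooth}
  \sigma(2^wm)\leq2^\kappa.
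\end{equation}

\medskip\noindent
\emph{Step 4: all lengths.} By Result~\ref{res:DS}, every positive integer at
most $N$ is a sum of at most $s_0$ integers that are $y$-smooth. (The finitely
many integers to which the result does not apply are themselves at most~$y$.)
Suppose that $n\leq N$ has $b$ binary digits, where $b\geq2(\kappa+\nu+1)$, and
put
\[
  \ell=\Big\lfloor\frac{b-\kappa}{\nu+1}\Big\rfloor\geq\frac{b}{2\nu+2},
  \qquad w=b-\ell\geq\kappa+\nu\ell.
\]
Write $n=2^wn'+n''$, where $1\leq n'<2^\ell$ and $0\leq n''<2^w$, and express
$n'$ as a sum of at most $s_0$ smooth integers. Each summand has fewer than
$\ell$ prime factors, so \eqref{eq:subadd} and \eqref{eq:smooth} give
\[
  \sigma(n)\leq s_02^\kappa+\sigma(n'').
\]
The integer $n''$ has at most $b\big(1-1/(2\nu+2)\big)$ binary digits. After
$O\big((\nu+1)\log\log N\big)$ repetitions we reach an integer having fewer
than $2(\kappa+\nu+1)$ binary digits, at which $\sigma$ is at most
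$4(\kappa+\nu+1)$. Hence
\[
  \max_{n \leq N}\sigma(n)=O\big(2^\kappa(\nu+1)\log\log N\big),
\]
which is $(\log N)^{o(1)}$ by \eqref{eq:kappa}. This proves
Proposition~\ref{prop:sigma}, and with it Theorem~\ref{thm:main2}.

\begin{remark*}
  Completing complementary sequences to a square orthogonal array by means of
  anticommuting matrices, as in Step~2, is the method of Craigen
  \cite{Craigen}; see also \cite{DuJiang}. Kolpakov has announced a bound for
  the related problem of Hadamard matrices of order $2^tv$ that grows far more
  slowly than the bound of Proposition~\ref{prop:sigma} (see
  \cite[sec.~5]{DKKOS}). We claim no priority for Proposition~\ref{prop:sigma},
  and have proved it because we need the statement for tilings.
\end{remark*}

\section{Open Cases}\label{sec:open}

For large even $N$, Theorem~\ref{thm:main2} decides the existence of binary and
of quaternary Legendre families of every size $r\geq(\log N)^{1+\varepsilon}$.
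For odd $N$ it leaves open the quaternary families of odd size, and the binary
families for which $4$ divides $r(N+1)$ but not~$r$.

The main open problem concerns smaller sizes. The following count is only a
heuristic. There are $4^{rN}$ lists of $r$ quaternary sequences of length $N$.
A Legendre family must satisfy $N-1$ real equations, each of which holds for a
random list with probability of order $(rN)^{-1/2}$. Treating the equations as
independent predicts solutions only when $r$ exceeds about
$\frac14\log_2N$. Theorem~\ref{thm:main2} reaches this threshold up to a factor
$(\log N)^{o(1)}$. Structured solutions can exist below such a threshold, as
the known Legendre pairs and Proposition~\ref{prop:sigma} both show, and we
have no proof that more than two sequences are ever needed. The count does
suggest that a proof of Conjecture~\ref{conj:KW} would require special
structure at every length. A first step would be to decide whether Legendre
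families of size $o(\log N)$ exist for all~$N$.

\end{document}
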